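\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\on}{\operatorname}
\nc{\C}{\mathbb C}
\nc{\BV}{\mathbb V}
\nc{\g}{\mathfrak g}
\nc{\h}{\mathfrak h}
\nc{\n}{\mathfrak n}
\nc{\fb}{\mathfrak b}
\nc{\fm}{\mathfrak m}
\nc{\fH}{\mathfrak H}
\nc{\fZ}{\mathfrak Z_{\mathfrak g}}
\nc{\zl}{\mathfrak z^{\lambda}}
\nc{\hg}{\widehat{\mathfrak g}_{\mathrm{crit}}}
\nc{\cg}{\check{\mathfrak g}}
\nc{\cn}{\check{\mathfrak n}}
\nc{\cb}{\check{\mathfrak b}}
\nc{\cN}{\check N}
\nc{\chal}{\check\alpha}
\nc{\crho}{\check\rho}
\nc{\al}{\alpha}
\nc{\la}{\lambda}
\nc{\pa}{\partial}
\nc{\D}{\mathcal D}
\nc{\sQ}{\mathsf Q}
\nc{\bu}{\mathbf u}
\nc{\bv}{\mathbf v}
\nc{\ppart}{(\!(t)\!)}
\nc{\Op}{\mathrm{Op}_{\check{\mathfrak g}}}
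\nc{\Opl}{\mathrm{Op}_{\check{\mathfrak g}}^{\lambda,\mathrm{reg}}}
\nc{\Fun}{\on{Fun}}
\nc{\End}{\on{End}}
\nc{\Ad}{\on{Ad}}
\nc{\gr}{\on{gr}}
\nc{\ch}{\on{ch}}
\nc{\hgt}{\on{ht}}
\nc{\MT}{\on{MT}}

\begin{document}

\title[Weyl modules and Whittaker coinvariants]
{Weyl modules, Whittaker coinvariants and monodromy-free opers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Frenkel and Gaitsgory which
identifies the endomorphisms of a Weyl module at the critical level
with functions on a space of monodromy-free opers. Starting from the
action of the Feigin--Frenkel center on Wakimoto modules, it uses only
the Poincar\'e--Birkhoff--Witt theorem, the Weyl character formula and
elementary properties of a principal nilpotent element.
\end{abstract}

\maketitle

\section{Introduction}

Fix a simple complex Lie algebra $\g$, and let $\hg$ be its affine
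Kac--Moody algebra at the critical level. This is the central
extension of $\g\ppart$ by $\C\mathbf 1$ in which the elements
$x_n=x\otimes t^n$ satisfy
$$
[x_m,y_n]=[x,y]_{m+n}-\tfrac12\, m\,\delta_{m,-n}
\on{Tr}(\on{ad}x\circ\on{ad}y)\,\mathbf 1 .
$$
We consider only modules on which $\mathbf 1$ acts by $1$ and in which
each vector is killed by $t^n\g[[t]]$ for some $n$. The center $\fZ$
of the completed enveloping algebra acts on every such module. Feigin
and Frenkel \cite{FF,F:wak} constructed an isomorphism
$$
\fZ\simeq\Fun\Op(\D^\times),
$$
where $\Op(\D^\times)$ is the space of opers on the punctured disc for
the Langlands dual Lie algebra $\cg$.

Let $\la$ be a dominant integral weight, and $V_\la$ the irreducible
$\g$-module with highest weight vector $v_\la$ of weight $\la$. Let
$\g[[t]]$ act on it by evaluation at $t=0$. The induced $\hg$-module
is the {\em Weyl module}
$$
\BV_\la=U(\g_{<0})\otimes V_\la,\qquad \g_{<0}=t^{-1}\g[t^{-1}].
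$$
The weight $\la$ also determines a closed subscheme
$\Opl\subset\Op(\D^\times)$, which consists of the opers with regular
singularity, residue prescribed by $\la$, and trivial monodromy. The
purpose of this paper is to give a simple proof of the following
theorem of Frenkel and Gaitsgory \cite{FG:weyl}.

\begin{thm}\label{main}
Let $\la$ be a dominant integral weight. The homomorphism
$\fZ\to\End_{\hg}\BV_\la$ is onto, and its kernel is the ideal of
$\Opl$. Thus the Feigin--Frenkel isomorphism fits into a commutative
square
$$
\begin{CD}
\fZ @>{\sim}>> \Fun\Op(\D^\times)\\
@VVV @VVV\\
\End_{\hg}\BV_\la @>{\sim}>> \Fun\Opl .
\end{CD}
$$
\end{thm}

We know of two earlier proofs. The one in \cite{FG:weyl} starts from
the description of the endomorphisms of Verma modules in
\cite{FG:local} and computes the semi-infinite cohomology of
$\BV_\la$. It also needs the exactness of the Drinfeld--Sokolov
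functor, which is deduced from a theorem of Arakawa \cite{Ar} by
convolution with D-modules on the affine flag scheme. The shorter
proof of Feigin, Frenkel and Rybnikov \cite{FFR:end} avoids
semi-infinite cohomology, but it has three other substantial inputs.
These are the fact that $\BV_\la$ is supported on $\Opl$
\cite{FG:fusion}, the structure of the $\g[[t]]$-invariants in
$\End V_\la\otimes\Fun\g[[t]]$ \cite{F:book}, and the cyclicity of
$V_\la$ over the quantum shift of argument subalgebra. The last of
these is obtained in \cite{FFR:shift} from a study of opers with
irregular singularity.

None of these results is used below. Apart from textbook facts and the
definition of $\Opl$, we quote only the construction of the Wakimoto
module $W_\la$ and the formula for the action of $\fZ$ on it. Both are
part of the Feigin--Frenkel theorem as it is proved in \cite{F:wak}.

The idea is to take the natural map $\BV_\la\to W_\la$ and pass to
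ordinary coinvariants of $t^{-1}\n_+[t^{-1}]$, twisted by a Whittaker
character. The $N_+$-orbit of a principal nilpotent element of $\n_-$
is free and closed. This forces the image of the map on coinvariants
to contain a free $\Fun\Opl$-module whose space of generators is
$\Fun N_+[[t]]$. By the Weyl character formula, this free module is
already as large as the source of the map. Hence the map is injective
and its image is known, and both assertions of Theorem \ref{main}
follow. The cyclicity of $V_\la$ over the nilpotent shift of argument
subalgebra, an input in \cite{FFR:end}, comes out as a corollary.

The closest earlier argument is that of \cite{FG:weyl}, Sects.~5
and~6.2, from which we take the plan of combining the map to $W_\la$
and the Miura transformation with a comparison of characters. The use
of the Kazhdan filtration to study Whittaker functors goes back to
Kostant \cite{Ko}; see \cite{BF}, Sect.~4.1, for a finite-dimensional
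relative of our Proposition \ref{detect}, and \cite{Ra} for the affine
setting. Symbols are treated as functions on $\g[[t]]$ in
\cite{F:wak,FFR:end} as well. What we add is the lower bound on the
image of the coinvariants, and the observation that this bound alone
implies the theorem.

\medskip

In Sect.~\ref{opers} we state the quoted results and prove two lemmas
about them. In Sect.~\ref{proof main} we deduce Theorem \ref{main}
from two statements on coinvariants, Proposition \ref{detect} and
Theorem \ref{image}. The first is proved in Sect.~\ref{symbols}. The
second is proved in Sect.~\ref{proof image}, after a comparison of
characters in Sect.~\ref{characters}.

\section{Some facts on opers and Wakimoto modules}\label{opers}

Write $\g=\n_-\oplus\h\oplus\n_+$ and $\fb_\pm=\h\oplus\n_\pm$. Let
$G$ be the simply connected group of $\g$ and $N_+\subset G$ the
subgroup with Lie algebra $\n_+$. Let $\Delta_+$ be the set of
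positive roots, $\al_1,\dots,\al_\ell$ the simple roots, and
$e_\al\in\n_+$ root vectors. We denote by $\rho$ and $\crho$ the
half-sums of the positive roots and coroots, and put
$\hgt\al=\langle\crho,\al\rangle$. We fix a non-degenerate invariant
form $(\,,\,)$ on $\g$.

On the dual side, $\cb=\h^*\oplus\cn$ is a Borel subalgebra of $\cg$,
and $\cN$ is the subgroup with Lie algebra $\cn$ in the adjoint group
of $\cg$. Integral weights of $\g$ are cocharacters of this adjoint
group. Let $\check f_i\in\cg$ be a root vector of weight $-\chal_i$.

\subsection{Opers and the Miura transformation}

The space $\Op(\D^\times)$ is the quotient of the space of operators
$\pa_t+\sum_i\check f_i+\bv(t)$, $\bv(t)\in\cb\ppart$, by the gauge
action of $\cN\ppart$. The scheme $\Opl$ is the quotient of the space
of operators
\begin{equation}\label{la oper}
\pa_t+\sum_i t^{\langle\chal_i,\la\rangle}\check f_i+\bv(t),
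\qquad \bv(t)\in\cb[[t]],
\end{equation}
by the gauge action of $\cN[[t]]$. The gauge transformation by
$\la(t)$ makes it a closed subscheme of $\Op(\D^\times)$; see
\cite{FG:local}, Sect.~2.9, or \cite{F:book}, Sect.~9.2.3. This is the
embedding which appears in the statement of Theorem \ref{main}. Thus
$$
\zl:=\Fun\Opl
$$
is the algebra of $\cN[[t]]$-invariant functions on the space
\eqref{la oper}, and restriction gives a surjection $\fZ\to\zl$.

Taking $\bv(t)=\bu(t)\in\h^*[[t]]$ in \eqref{la oper}, we obtain the
{\em Miura transformation}
$$
\MT:\h^*[[t]]\to\Opl .
$$
As a point of $\Op(\D^\times)$, the oper $\MT(\bu)$ is the class of
$\pa_t+\sum_i\check f_i-\la/t+\bu(t)$. Set
$$
\fH=\Fun\h^*[[t]]=\C[b_{i,n}]_{1\le i\le\ell,\ n<0},\qquad
\langle\chal_i,\bu(t)\rangle=-\sum_{n<0}b_{i,n}t^{-n-1},
$$
and grade this algebra by $\deg b_{i,n}=-n$. We need only the
following weak form of Lemma~2 of \cite{FG:weyl}, which we prove
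directly.

\begin{lem}\label{invariants}
There is an action of $\cn$ on $\fH$ such that $\MT^*$ maps $\zl$
isomorphically onto $\fH^{\cn}$. A root vector of weight $\chal$ acts
by a homogeneous operator of degree $-\langle\chal,\la+\rho\rangle$.
\end{lem}

\begin{proof}
Let $\cN_1$ be the kernel of $\cN[[t]]\to\cN$. Each of its elements is
uniquely a product $\cdots\exp(t^2x^{(2)})\exp(tx^{(1)})$ with
$x^{(k)}\in\cn$. The gauge transformation by $\exp(t^kx)$ changes
$\bv(t)$ by $-kt^{k-1}x$ modulo $t^k$. Solving for
$x^{(1)},x^{(2)},\dots$ in turn, we see that exactly one element of
$\cN_1$ removes the $\cn$-component of $\bv(t)$. This holds over any
$\C$-algebra, so the quotient of \eqref{la oper} by $\cN_1$ is
$\h^*[[t]]$. The group $\cN=\cN[[t]]/\cN_1$ acts on this quotient, and
$\zl=\fH^{\cN}=\fH^{\cn}$.

Let $s\in\C^\times$ act on connections by
$$
\pa_t+B(t)\mapsto\pa_t+s\Ad_{(\la+\rho)(s)}B(st).
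$$
This preserves the form \eqref{la oper} and sends $\bu(t)$ to
$s\bu(st)$, so it induces the grading of $\fH$. It conjugates a gauge
transformation $\gamma(t)$ to $\Ad_{(\la+\rho)(s)}\gamma(st)$, and
hence acts on $\cN$ by $\Ad_{(\la+\rho)(s)}$. This gives the stated
degrees.
\end{proof}

From now on we regard $\zl$ as a graded subalgebra of $\fH$.

\subsection{Wakimoto modules}

For $\chi\in\h^*$, the contragredient Verma module $M^*_\chi$ is
realized on $\Fun N_+$ as follows. Given $x\in\g$ and $\gamma\in N_+$,
let $x'_+$ and $x'_0$ be the components of $\Ad_\gamma^{-1}x$ in
$\n_+$ and $\h$. Then
$$
(x\phi)(\gamma)=\frac{d}{ds}\Big|_{s=0}\phi(\gamma e^{-sx'_+})
+\chi(x'_0)\phi(\gamma).
$$
In the coordinates $\gamma=\exp(-\sum_\al y_\al e_\al)$ this operator
takes the form
$$
\sum_{\al\in\Delta_+}P^x_\al(y)\frac{\pa}{\pa y_\al}
+\sum_i R^x_i(y)\langle\chal_i,\chi\rangle
$$
with polynomial coefficients. In particular,
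$P^{e_\al}_\beta(0)=\delta_{\al,\beta}$ and $R^{e_\al}_i=0$.

Replacing $\pa/\pa y_\al$ and $\langle\chal_i,\chi\rangle$ by
commuting variables $p_\al$ and $b_i$, we get a function on
$T^*N_+\times\h^*$. The left-invariant vector fields in the formula
for $x\phi$ identify this space with $N_+\times(\n_+\oplus\h)^*$, and
the invariant form identifies the latter with $N_+\times\fb_-$. The
$b_i$ become linear coordinates on $\fb_-/\n_-$, and at the point
$(\gamma,\xi)\in N_+\times\fb_-$ we have
\begin{equation}\label{moment}
\sum_\al P^x_\al(y)p_\al+\sum_iR^x_i(y)b_i
=(x'_++x'_0,\xi)=(x,\Ad_\gamma\xi).
\end{equation}

Now consider the polynomial algebras
$$
A=\C[a^*_{\al,n}]_{\al\in\Delta_+,\ n\le0},\qquad
W_\la=\C[a_{\al,n}]_{\al\in\Delta_+,\ n<0}\otimes A\otimes\fH .
$$
Define operators on $W_\la$ by $a_{\al,n}=\pa/\pa a^*_{\al,-n}$ for
$n\ge0$ and $a^*_{\al,n}=-\pa/\pa a_{\al,-n}$ for $n>0$, and put
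\begin{gather*}
a_\al(z)=\sum_{n\in\mathbb Z}a_{\al,n}z^{-n-1},\qquad
a^*_\al(z)=\sum_{n\in\mathbb Z}a^*_{\al,n}z^{-n},\\
b_i(z)=\langle\chal_i,\la\rangle z^{-1}+\sum_{n<0}b_{i,n}z^{-n-1}.
\end{gather*}
The next theorem is due to Feigin and Frenkel. Part (1) is proved in
\cite{F:wak}, Sect.~4, and part (2) is Theorem~12.5 there, applied to
$W_\la$; see also \cite{F:book}, Chs.~6 and~8. Our normalization is
that of \cite{FG:weyl}, Sect.~6.2.

\begin{thm}\label{wak}
{\rm(1)} There are polynomials $S^x_\al$, linear in $x\in\g$ and zero
for $x\in\fb_+$, such that the formulas
\begin{multline}\label{free fields}
\sum_{n\in\mathbb Z}x_nz^{-n-1}
=\sum_\al {:}P^x_\al(a^*(z))\,a_\al(z){:}
+\sum_iR^x_i(a^*(z))\,b_i(z)\\
+\sum_\al S^x_\al(a^*(z))\,\pa_za^*_\al(z)
\end{multline}
define an action of $\hg$ on $W_\la$.

{\rm(2)} An element $\zeta\in\fZ$ acts on $W_\la$ as multiplication by
$\MT^*(\zeta)\in\fH$, that is, by its image in $\zl\subset\fH$.
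\end{thm}

The following properties can be read off from \eqref{free fields}.
Multiplication by $\fH$ commutes with $\hg$. The vector $1\in W_\la$
has weight $\la$, and $a_{\al,n}$, $a^*_{\al,n}$, $b_{i,n}$ have
weights $\al$, $-\al$, $0$. The subspace $\C[a^*_{\al,0}]$ is killed
by $t\g[[t]]$ and is isomorphic to $M^*_\la$ as a $\g$-module. Since
$V_\la\subset M_\la^*$, there is a homomorphism of $\hg$-modules
$$
\imath:\BV_\la\to W_\la,\qquad \imath(v_\la)=1 .
$$

The next lemma is a variant of \cite{F:wak}, Lemma~6.5.

\begin{lem}\label{singular}
A vector $w\in W_\la$ of weight $\la$ which is killed by $\n_+[t]$
belongs to $\fH$.
\end{lem}

\begin{proof}
All vectors of $\fH$ have these two properties, so we may assume that
no monomial of $w$ lies in $\fH$. Suppose that $w\neq0$. Give each
$a^*_{\al,n}$ charge $1$, each $a_{\al,n}$ charge $-1$, and $\fH$
charge $0$. By \eqref{free fields}, $e_{\al,n}$ is the sum of
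$a_{\al,n}$ and terms of non-negative charge. Hence the non-zero
component of $w$ of lowest charge is killed by all $a_{\al,n}$,
$n\ge0$, and so involves none of the variables $a^*$. As its weight is
$\la$, it involves none of the variables $a$ either. It therefore lies
in $\fH$, a contradiction.
\end{proof}

\section{Proof of the main theorem}\label{proof main}

Let $f\in\bigoplus_i\g_{-\al_i}$ be the principal nilpotent element
with $(e_{\al_i},f)=1$ for all $i$. Since $f$ belongs to an
$\mathfrak{sl}_2$-triple with semisimple element $2\crho$, we have
\begin{equation}\label{principal}
[\g,f]+\fb_+=\g,\qquad \n_+\cap\on{Ker}\on{ad}f=0 .
\end{equation}
Define a character $\psi$ of $\g_{<0}$ by $\psi(x_{-1})=(x,f)$ and
$\psi(x_n)=0$ for $n<-1$. Let $\fm=t^{-1}\n_+[t^{-1}]$. For a
$\hg$-module $M$, we consider the space of {\em Whittaker
coinvariants}
$$
\sQ(M)=M\Big/\sum_{x\in\fm}(x-\psi(x))M .
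$$
Theorem \ref{main} will follow from the next two statements.

\begin{prop}\label{detect}
Every non-zero $\hg$-submodule of $\BV_\la$ has non-zero image in
$\sQ(\BV_\la)$.
\end{prop}

\begin{thm}\label{image}
The map $\sQ(\imath):\sQ(\BV_\la)\to\sQ(W_\la)$ is injective. If the
class of an element $h\in\fH\subset W_\la$ lies in its image, then
$h\in\zl$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\sQ(\imath)$ is injective, the kernel of $\imath$ has zero
image in $\sQ(\BV_\la)$. By Proposition \ref{detect}, $\imath$ is
injective.

For $\zeta\in\fZ$, the vector $\imath(\zeta v_\la)=\zeta\cdot1$ is the
image of $\zeta$ in $\zl$, by Theorem \ref{wak}. As $v_\la$ generates
$\BV_\la$, it follows that $\zeta$ kills $\BV_\la$ if and only if it
lies in the ideal of $\Opl$.

Let $E$ be an endomorphism of $\BV_\la$. The vector
$h=\imath(Ev_\la)$ has weight $\la$ and is killed by $\n_+[t]$. Hence
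$h\in\fH$ by Lemma \ref{singular}, and then $h\in\zl$ by Theorem
\ref{image}. Choose $\zeta\in\fZ$ with image $h$. Then
$\imath(\zeta v_\la)=\imath(Ev_\la)$, so $\zeta v_\la=Ev_\la$, and
$\zeta$ acts on $\BV_\la$ as $E$.
\end{proof}

\section{Symbols}\label{symbols}

In this section we describe $\sQ(\BV_\la)$ and $\sQ(W_\la)$ by passing
to associated graded spaces. Each half of \eqref{principal} then
yields one proposition.

\subsection{The order filtration}

On $\BV_\la=U(\g_{<0})\otimes V_\la$ the {\em order filtration} is the
PBW filtration of the first factor. We view the symbol of $x_n$,
$n<0$, as a function of $X(t)\in\g[[t]]$, namely the coefficient of
$t^{-n-1}$ in $(x,X(t))$. Then
$$
\gr\BV_\la=\Fun\g[[t]]\otimes V_\la,\qquad
\on{Sym}\fm=\Fun(\g/\fb_+)[[t]] .
$$
The Lie algebra $\g[[t]]$ preserves the filtration. Its action on
$\gr\BV_\la$ is the derivative of the natural action of $G[[t]]$ on
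$V_\la$-valued polynomial functions on $\g[[t]]$.

On $W_\la$ the order is the total degree in the variables $a_{\al,n}$
and $b_{i,n}$. The substitution
$$
y_\al=\sum_{n\le0}a^*_{\al,n}t^{-n},\qquad
p_\al=\sum_{n<0}a_{\al,n}t^{-n-1},\qquad
b_i=\sum_{n<0}b_{i,n}t^{-n-1}
$$
gives identifications
$$
A=\Fun N_+[[t]],\qquad \gr W_\la=\Fun(N_+[[t]]\times\fb_-[[t]]).
$$
By \eqref{free fields}, $x_n$ raises the order by at most one. The
monomials of $x_n$ which do raise it are the products of variables
$a^*_{\al,m}$, $m\le0$, with a single variable $a_{\al,m}$ or
$b_{i,m}$, $m<0$. Thus, by \eqref{moment}, for $n<0$ the operator
$x_n$ acts on $\gr W_\la$ as multiplication by the coefficient of
$t^{-n-1}$ in $(x,X(t))$, where now
$$
X(t)=\Ad_{\gamma(t)}\xi(t),\qquad
(\gamma(t),\xi(t))\in N_+[[t]]\times\fb_-[[t]] .
$$

Introduce the subspaces
$$
\BV'_\la=U(t^{-1}\fb_-[t^{-1}])\otimes V_\la\subset\BV_\la,\qquad
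W'_\la=A\otimes\fH\subset W_\la .
$$
For $M=\BV_\la$ or $W_\la$, multiplication is an isomorphism
\begin{equation}\label{factor}
\on{Sym}\fm\otimes\gr M'\overset{\sim}\longrightarrow\gr M .
\end{equation}
For $\BV_\la$ this holds because $\g=\n_+\oplus\fb_-$. For $W_\la$ it
follows by taking jets of the map
$$
N_+\times\fb_-\to\g/\fb_+\times N_+\times\fb_-/\n_-,\qquad
(\gamma,\xi)\mapsto(\Ad_\gamma\xi,\ \gamma,\ \xi).
$$
This map is an isomorphism, since $\Ad_\gamma$ acts invertibly on
$\g/\fb_+\simeq\fb_-/\h$.

\subsection{The Kazhdan filtration}

Define the {\em depth} of a vector of weight $\nu$ in $M$ to be
$\langle\crho,\la-\nu\rangle$. The $k$th term of the {\em Kazhdan
filtration} is spanned by the weight vectors for which the sum of the
order and the depth is at most $k$. On each weight space this is a
shift of the order filtration. So the associated graded space is the
same as before, and weight vectors have the same symbols.

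\begin{lem}\label{coinv}
For $M=\BV_\la$ or $W_\la$, the natural map $M'\to\sQ(M)$ is
bijective. The resulting projection $\pi:M\to M'$ preserves the
Kazhdan filtration, and $\gr\pi$ is the restriction of functions to
the locus $X(t)\in f+\fb_+[[t]]$.
\end{lem}

\begin{proof}
By \eqref{factor}, the action map $U(\fm)\otimes M'\to M$ is an
isomorphism of filtered spaces for the order filtrations. It preserves
weights. Hence it is also one for the Kazhdan filtrations, where
$e_{\al,n}\in U(\fm)$ is given degree $1-\hgt\al$. This shows that
$\sQ(M)\simeq M'$ and $\pi=\psi\otimes\on{id}$.

A PBW monomial in the $e_{\al,n}$ is killed by $\psi$ unless all of
its factors are of the form $e_{\al_i,-1}$. In that case it has
Kazhdan degree $0$ and is sent to $1$. So $\pi$ preserves the Kazhdan
filtration, and $\gr\pi$ is obtained by setting $x=\psi(x)$ in
\eqref{factor} for all $x\in\fm$. These are the equations of the locus
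$X(t)\in f+\fb_+[[t]]$.
\end{proof}

Since $N_+$ preserves $f+\fb_+$, for $M=W_\la$ this locus is
$N_+[[t]]\times(f+\h[[t]])$. Note also that the identification
$\sQ(W_\la)=A\otimes\fH$ is $\fH$-linear.

\begin{proof}[Proof of Proposition \ref{detect}]
Let $K\subset\BV_\la$ be a submodule with $\pi(K)=0$. It is the sum of
its weight spaces, so by Lemma \ref{coinv} every $\phi\in\gr K$
vanishes on $f+\fb_+[[t]]$. The space $\gr K$ is stable under
$\g[[t]]$, and hence under $G[[t]]$. Therefore $\phi$ vanishes on all
$G[[t]]$-translates of $f+\fb_+[[t]]$.

Now $\phi$ factors through $\g\otimes\mathcal O_r$ for some $r$, where
$\mathcal O_r=\C[t]/(t^r)$. The action map
$$
G(\mathcal O_r)\times(f+\fb_+\otimes\mathcal O_r)\to
\g\otimes\mathcal O_r
$$
is dominant, because its differential at $(1,f)$ is onto by
\eqref{principal}. So $\phi=0$. Thus $\gr K=0$, and $K=0$.
\end{proof}

Let $\epsilon:A\otimes\fH\to A$ be the map which sets all $b_{i,n}$
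equal to zero.

\begin{prop}\label{onto}
The map $U(\g_{<0})\to A$, $u\mapsto\epsilon\pi\imath(uv_\la)$, is
surjective.
\end{prop}

\begin{proof}
Identify $U(\g_{<0})$ with $U(\g_{<0})v_\la\subset\BV_\la$. The maps
$\imath$, $\pi$ and $\epsilon$ preserve the Kazhdan filtrations. On
symbols, the first is the substitution $X=\Ad_\gamma\xi$, the second
restricts to $\xi\in f+\h[[t]]$, and the third sets $\xi=f$. So the
associated graded of our map is the pull-back
\begin{equation}\label{orbit}
\Fun\g[[t]]\to\Fun N_+[[t]]
\end{equation}
along $\gamma(t)\mapsto\Ad_{\gamma(t)}f$.

The stabilizer of $f$ in $N_+$ is a unipotent group whose Lie algebra
is zero by \eqref{principal}, so it is trivial. Orbits of a unipotent
group on an affine variety are closed (\cite{Bo}, Proposition~4.10).
Hence $\gamma\mapsto\Ad_\gamma f$ is a closed embedding $N_+\to\g$,
and each coordinate $y_\al$ is a polynomial function of
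$\Ad_\gamma f$. Substituting $\gamma(t)$ for $\gamma$ and expanding in
$t$, we find that \eqref{orbit} is onto. The Kazhdan filtration of $A$
is exhaustive and zero in negative degrees, so the original map is
onto as well.
\end{proof}

\section{Comparison of characters}\label{characters}

The modules $\BV_\la$ and $W_\la$ have an energy grading, in which
$v_\la$ and $1$ have energy $0$, while $x_n$, $a_{\al,n}$,
$a^*_{\al,n}$ and $b_{i,n}$ have energy $-n$. From now on the {\em
degree} of a vector is the sum of its energy and its depth. On $\fH$
this is the grading of Sect.~\ref{opers}. The operators
$e_{\al_i,-1}$ have degree $0$, so the grading descends to the
coinvariants, and $\imath$, $\pi$, $\epsilon$ preserve it.

For a graded space $L=\bigoplus_{n\ge0}L_n$ we put
$\ch L=\sum_n\dim L_n\,q^n$. All the series below converge for real
$q$ with $0<q<1$.

\begin{prop}\label{bound}
For $0<q<1$ we have
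$$
\ch\sQ(\BV_\la)\le\ch A\cdot\ch\zl<\infty .
$$
\end{prop}

\begin{proof}
Counting generators, and using $\sQ(\BV_\la)\simeq\BV'_\la$, we obtain
\begin{gather*}
\ch\fH=\prod_{n\ge1}(1-q^n)^{-\ell},\qquad
\ch A=\prod_{\al\in\Delta_+}\prod_{n\ge0}(1-q^{n+\hgt\al})^{-1},\\
\ch\sQ(\BV_\la)=\ch V_\la\cdot\ch\fH\cdot
\prod_{\al\in\Delta_+}\prod_{n\ge1}(1-q^{n+\hgt\al})^{-1},
\end{gather*}
where $V_\la$ is graded by depth. Put
$d_\al=\langle\chal,\la+\rho\rangle>0$. The Weyl character formula for
$\g$ and the Weyl denominator formula for $\cg$ give
$$
\ch V_\la\prod_{\al\in\Delta_+}(1-q^{\hgt\al})
=\sum_{\sigma}\on{sgn}(\sigma)\,
q^{\langle\crho,\,\la+\rho-\sigma(\la+\rho)\rangle}
=\prod_{\al\in\Delta_+}(1-q^{d_\al}),
$$
where $\sigma$ runs over the Weyl group. Consequently,
\begin{equation}\label{char Q}
\ch\sQ(\BV_\la)=\ch A\cdot\ch\fH\cdot
\prod_{\al\in\Delta_+}(1-q^{d_\al}).
\end{equation}

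Next, list the positive roots as $\beta_1,\dots,\beta_r$ so that the
heights of the coroots $\check\beta_k$ do not increase. The root
vectors of weights $\check\beta_1,\dots,\check\beta_k$ span an ideal
of $\cn$. Its invariants $\fH^{(k)}\subset\fH$ therefore form a graded
$\cn$-submodule. By Lemma \ref{invariants}, $\fH^{(k)}$ is the kernel
of an operator of degree $-d_{\beta_k}$ on $\fH^{(k-1)}$, so
$$
\dim\fH^{(k)}_n\ge\dim\fH^{(k-1)}_n-\dim\fH^{(k-1)}_{n-d_{\beta_k}} .
$$
It follows that $\ch\fH^{(k)}\ge(1-q^{d_{\beta_k}})\ch\fH^{(k-1)}$.
The factors $1-q^{d_{\beta_k}}$ are positive, $\fH^{(0)}=\fH$ and
$\fH^{(r)}=\zl$. Hence
\begin{equation}\label{char z}
\ch\fH\cdot\prod_{\al\in\Delta_+}(1-q^{d_\al})\le\ch\zl\le\ch\fH .
\end{equation}
Together with \eqref{char Q}, this proves the proposition.
\end{proof}

\section{Proof of Theorem \ref{image}}\label{proof image}

Let $J\subset A\otimes\fH$ be the image of $\sQ(\imath)$. It is a
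graded subspace stable under $\fZ$. By Theorem \ref{wak}, it is
therefore stable under multiplication by $\zl$.

By Proposition \ref{onto}, we can choose homogeneous elements
$u_j\in U(\g_{<0})$, $j\ge0$, with $u_0=1$, such that the vectors
$$
w_j=\pi\imath(u_jv_\la)\in J
$$
are mapped by $\epsilon$ to a basis of $A$. These vectors are linearly
independent over $\fH$. Indeed, consider a finite sum $\sum_jh_jw_j$
in which the $h_j\in\fH$ are not all zero, and let $k$ be the lowest
degree in which some $h_j$ has a non-zero component $h_{j,k}$. The
component of the sum in $A\otimes\fH_k$ is
$\sum_j\epsilon(w_j)\otimes h_{j,k}$, which is not zero.

Thus $J$ contains the free module $\bigoplus_j\zl w_j$, whose
character is $\ch A\cdot\ch\zl$. With Proposition \ref{bound}, this
gives
\begin{equation}\label{squeeze}
\ch A\cdot\ch\zl\le\ch J\le\ch\sQ(\BV_\la)\le\ch A\cdot\ch\zl<\infty,
\qquad 0<q<1 .
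\end{equation}
So the four characters take the same values. The first two
inequalities hold coefficient by coefficient, and hence are equalities
in each degree. The second of them now says that $\sQ(\imath)$ is
injective, and the first says that
\begin{equation}\label{J}
J=\bigoplus_j\zl w_j .
\end{equation}
Finally, suppose that $h\in\fH$ lies in $J$. We have $h=hw_0$, so
\eqref{J} and the independence of the $w_j$ over $\fH$ imply that
$h\in\zl$. This proves Theorem \ref{image}, and with it Theorem
\ref{main}.\qed

\medskip

The argument also recovers Corollary~1 of \cite{FG:weyl} and the
character formula of Sect.~5.1 there.

\begin{cor}
The homomorphism $\imath:\BV_\la\to W_\la$ is injective, and
$$
\ch\zl=\prod_{\al\in\Delta_+}(1-q^{\langle\chal,\la+\rho\rangle})
\prod_{n\ge1}(1-q^n)^{-\ell}.
$$
\end{cor}

\begin{proof}
The first assertion was shown in Sect.~\ref{proof main}. The second
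follows from \eqref{char Q} and \eqref{squeeze}.
\end{proof}

The space of coinvariants of $\BV_\la$ with respect to the whole of
$\g_{<0}$ and the character $\psi$ is $V_\la$. The resulting action of
$\fZ$ on $V_\la$ is, by definition, that of the quantum shift of
argument subalgebra $\mathcal A_f\subset U(\g)$; see \cite{FFR:end},
Sect.~2.1. We obtain an algebraic proof of the cyclicity assertion in
Theorem~B of \cite{FFR:shift}.

\begin{cor}
We have $V_\la=\mathcal A_f\,v_\la$.
\end{cor}

\begin{proof}
By \eqref{J} and the injectivity of $\sQ(\imath)$, the classes of the
vectors $u_j\zeta v_\la$, $\zeta\in\fZ$, span $\sQ(\BV_\la)$. Hence
they span its quotient $V_\la$. The class of $u_j\zeta v_\la$ in
$V_\la$ is $\psi(u_j)$ times that of $\zeta v_\la$, and so lies in
$\mathcal A_f\,v_\la$.
\end{proof}

\end{document}
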